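\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\l{\lambda}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\dt{\mathsf{t}}
\def\dd{\mathsf{d}}
\def\dk{\mathsf{k}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title{Newton--Okounkov polytopes of odd orthogonal flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 52B20, 05E10}
\keywords{Newton--Okounkov polytope, flag variety, orthogonal group, Frobenius splitting}

\begin{document}
\begin{abstract}
We find the Newton--Okounkov bodies of all semiample line bundles on the complete flag variety of $SO_{2n+1}$ for the flag of translated Schubert subvarieties attached to the decomposition
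$(s_1\ldots s_n\ldots s_1)(s_2\ldots s_n\ldots s_2)\ldots(s_n)$.
They are rational polytopes given by explicit inequalities, and their integer points are exactly the values of global sections. On one face we recover Kiritchenko's theorem for $GL_n$. For all other simple groups with two root lengths, the statement on integer points fails for every reduced decomposition.
\end{abstract}
\maketitle

\section{Introduction}
A line bundle on a projective variety and a flag of subvarieties determine a convex body \cite{KK,LM}. Such bodies are rarely known explicitly. Flag varieties supply the main examples, beginning with the work of Okounkov on the symplectic group \cite{O} and of Kaveh on string polytopes \cite{Ka}.

Every reduced decomposition of the longest element of the Weyl group defines a flag of translated Schubert subvarieties \cite[Section 6.4]{An}. For a particular decomposition in type $A$, Kiritchenko \cite{K17} identified the corresponding bodies with the Feigin--Fourier--Littelmann--Vinberg (FFLV) polytopes \cite{FFL}, and she observed that different polytopes appear for $Sp_4$. In \cite{K19} she extended her valuation to all classical groups by means of matrix coordinates. This gives the FFLV polytopes in type $C$, while types $B$ and $D$ were left open apart from examples of small rank. Further polytopes in types $A$ and $C$ were realized by Fujita \cite{Fu}. For orthogonal groups, explicit polytopes attached to other valuations are due to Makhlin \cite{M}, Gornitskii \cite{G}, and Makedonskyi and Makhlin \cite{MM}.

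We solve the problem in type $B_n$ for all $n$ and all dominant weights. The answer is the same for the flag of translated Schubert subvarieties named in the abstract and for the valuation of \cite{K19}. It is a polytope fibered over the FFLV polytope of $GL_n$, and the theorem of \cite{K17} describes one of its faces. The inequalities for the fibers come from a branching recursion, so their coefficients are not confined to $0$ and $1$. We determine the whole value semigroup, and it is saturated. We also show that in types $C_n$ ($n\ge3$), $F_4$ and $G_2$ no reduced decomposition has a saturated semigroup. Types $D$ and $E$ are not settled here.

The proof does not compare volumes. We remove the coordinates one at a time and follow the degrees of polynomials along certain families of lines. The coordinates of the Levi subgroup $GL_n$ are removed by a version of the slicing argument of \cite{K17}. For the remaining ones we use Frobenius splittings recognized by their lowest terms, an idea due to Knutson \cite{Kn}.

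Section \ref{s.main} contains the statements, examples and the negative result. In Section \ref{s.proof} we compute the semigroup for one ordering of the coordinates, and in Section \ref{s.comp} we pass to the other orderings.

\section{Main result}\label{s.main}
\subsection{Valuation}\label{ss.val}
Let $G$ be a simply connected simple group, $X=G/B$ and $d=\dim X$. For a reduced decomposition $w_0=s_{i_1}\ldots s_{i_d}$ put $w_k=s_{i_{k+1}}\ldots s_{i_d}$. Let $v$ be the lowest term valuation of the flag
$$X\supset w_1^{-1}X_{w_1}\supset w_2^{-1}X_{w_2}\supset\ldots\supset X_{\rm id}=\{o\}.\eqno(*)$$
This is the flag of \cite{K17} moved by $w_0$. For a weight $\l$, we regard $H(\l):=H^0(X,L_\l)$ as a space of polynomials on the open cell centered at $o$. Put $\Gamma(\l)=v(H(\l)\setminus0)$. The Newton--Okounkov body $\Delta_v(X,L_\l)$ is the closure of $\bigcup_{m>0}\Gamma(m\l)/m$.

Outside Section \ref{ss.other}, we take $G=Spin_{2n+1}$ with $n\ge2$, and
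$$w_0=(s_1\ldots s_{n-1}s_ns_{n-1}\ldots s_1)(s_2\ldots s_n\ldots s_2)\ldots(s_n),$$
where $s_n$ corresponds to the short simple root. A dominant weight is a sequence $\l_1\ge\ldots\ge\l_n\ge0$ in $\Z^n$ or in $(\frac12+\Z)^n$.

\begin{thm}\label{t.main}
For every dominant weight $\l$, the body $\Delta_v(X,L_\l)$ is the polytope $P(\l)$ defined below. Moreover, $\Gamma(\l)=P(\l)\cap\Z^d$.
\end{thm}

Denote by $a_{ij}$, $b_i$, $c_{ij}$ the coordinates in $\R^d$ that correspond to the positive roots $\eps_i-\eps_j$, $\eps_i$, $\eps_i+\eps_j$. The flag $(*)$ lists them row by row in the following table, shown for $n=3$:
$$
\begin{array}{cccccc}
\l_1&a_{12}&a_{13}&b_1&c_{13}&c_{12}\\
&\l_2&a_{23}&b_2&c_{23}&\\
&&\l_3&b_3&&
\end{array}
$$
We attach piecewise linear functions to the left part, the right part and the middle column of the table. For the left part, put $m_{jj}=\l_j$, $m_{0j}=+\infty$ and
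\begin{equation}\label{e.m}
m_{ij}=\min\{m_{i,j-1},\,m_{i-1,j}\}-a_{ij}\quad(i<j),\qquad \mu_i=m_{in}.
\end{equation}
For the right part, put $D^l_{jj}=C^l_{il}=0$ and
\begin{equation}\label{e.D}
\begin{aligned}
D^l_{ij}&=c_{il}+\max\{D^l_{i+1,j},\,C^l_{ij}\}&&(i<j\le l\le n),\\
C^l_{ij}&=c_{jl}+\max\{C^l_{i,j+1},\,D^{l-1}_{ij}\}&&(i<j<l\le n).
\end{aligned}
\end{equation}
Thus $D^n_{ij}$ is a maximum of sums over pairs of disjoint paths that enter the right part in rows $i$ and $j$. Similar double paths occur in \cite{JK}. For the middle column, put $T_{i,n+1}=0$ and, for $1\le i\le r\le n$,
\begin{equation}\label{e.T}
T_{ir}=b_r+\max\Big\{T_{i,r+1},\ D^n_{ir},\ \max_{r<j\le n}\big(T_{ij}+T_{rj}-2\mu_j\big)\Big\}.
\end{equation}
The polytope $P(\l)$ consists of the points with nonnegative coordinates such that
$$m_{j-1,j}\ge\l_j\quad(2\le j\le n),\qquad T_{rr}\le2\mu_r\quad(1\le r\le n).$$
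The functions $m_{ij}$ are concave and the functions $T_{ir}$ are convex in $(\l,a,b,c)$. Hence the $P(\l)$ are the fibers of one rational polyhedral cone, and the first claim of Theorem \ref{t.main} follows from the second.

\subsection{Coordinates}
Put $N=2n+1$ and $\bar\imath=N+1-i$. Let $\xi_1,\ldots,\xi_N$ be the coordinates on $\C^N$. Then $X$ is the variety of flags $V_1\subset\ldots\subset V_n$ isotropic for the form $\sum_{i\le n}\xi_i\xi_{\bar\imath}-\xi_{n+1}^2$, and $L_{\eps_i}=(V_i/V_{i-1})^*$. On the open cell, $V_k$ is spanned by the first $k$ rows of a matrix $(g_{ij})$ with $g_{ii}=1$ and $g_{ij}=0$ for $j<i$. The entries $g_{ij}$ with $i<j<\bar\imath$ are coordinates. We call such pairs $(i,j)$ {\em cells}; they are the positions of $a$, $b$, $c$ in the table.

A total order of the cells is {\em admissible} if it increases along rows and down columns. It gives a list $y_1,\ldots,y_d$ of the coordinates and a lowest term valuation, for which the exponents of $y_1$ are compared first. For the {\em row order}, the subspaces $y_1=\ldots=y_k=0$ form the flag $(*)$, since they are the orbits of $o$ under the same unipotent subgroups. The {\em column order}, which reads the columns from left to right, gives the type $B$ valuation of \cite{K19}.

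\begin{thm}\label{t.orders}
The equality $\Gamma(\l)=P(\l)\cap\Z^d$ holds for every admissible order.
\end{thm}

\begin{remark}
The face $b=c=0$ of $P(\l)$ is given by $a_{ij}\ge0$ and $m_{j-1,j}\ge\l_j$. These are the Dyck path inequalities of $FFLV(\l)$. The polynomials in $H(\l)$ whose weights lie in the root lattice of $GL_n$ are the sections of $L_\l$ on the flag variety of $GL_n$. On them the column order gives the valuation of \cite{K17}, up to the diagram automorphism. So Theorem \ref{t.orders} contains \cite[Theorem 2.1]{K17}.
\end{remark}

For any $G$ and any decomposition, put $\beta_k=w_k^{-1}(\alpha_{i_k})$, where $\alpha_i$ are the simple roots. Let $f_\beta$ be a root vector of weight $-\beta$, and $v_\l\in V_\l$ a highest weight vector. The flag $(*)$ is also the coordinate flag for the parametrization $\exp(y_1f_{\beta_1})\cdots\exp(y_df_{\beta_d})\,o$. In these coordinates, the coefficient of $y^z$ in a section from $H(\l)=V_\l^*$ is a nonzero multiple of its value on $f^zv_\l:=f_{\beta_1}^{z_1}\cdots f_{\beta_d}^{z_d}v_\l$. Sections with distinct lowest terms therefore pair triangularly with the corresponding vectors (cf.\ \cite{FaFL}). Together with \cite[Theorem 1]{An} this gives:

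\begin{cor}
The vectors $f^zv_\l$ with $z\in P(\l)\cap\Z^d$ form a basis of $V_\l$. For strictly dominant $\l$, the variety $X$ degenerates flatly to the normal toric variety of $P(\l)$.
\end{cor}

\subsection{Examples}
\begin{example}
For $n=2$ the inequalities are $a_{12}\le\l_1-\l_2$, $b_2\le2\l_2$ and
$$2a_{12}+b_1+b_2+c_{12}\le2\l_1,\qquad 2a_{12}+b_1+2b_2+2c_{12}\le2\l_1+2\l_2.$$
Since $Spin_5=Sp_4$, this is the case discussed in \cite[Section 2.4]{K17}.
\end{example}

\begin{example}
For $n=3$, the conditions $T_{rr}\le2\mu_r$ unfold into
$$b_3\le2\mu_3,\qquad b_2+b_3+c_{23}\le2\mu_2,\qquad b_2+2b_3+2c_{23}\le2\mu_2+2\mu_3,$$
$$b_1+2(b_3+c_{13}+c_{23})\le2\mu_1+2\mu_3,\qquad b_1+\ell\le2\mu_1,\qquad b_1+2\ell\le2\mu_1+2\mu_2,$$
where $\ell$ runs through
$$b_2+b_3+c_{13}+c_{23},\qquad b_2+c_{12}+c_{13}+c_{23},\qquad b_2+2b_3+c_{13}+2c_{23}-2\mu_3.$$
For $\l=(1,1,0)$, the three integer points of $FFLV(\l)$ give $\mu=(1,1,0)$, $(1,0,0)$ and $(0,0,0)$. The fibers over them contain $15$, $5$ and $1$ integer points, in agreement with $\dim\mathfrak{so}_7=21$.
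\end{example}

\subsection{Other groups with two root lengths}\label{ss.other}
\begin{thm}
Let $G$ be of type $C_n$ with $n\ge3$, $F_4$ or $G_2$. There is a fundamental weight $\l$ such that, for every reduced decomposition of $w_0$, the body $\Delta_v(X,L_\l)$ has an integer point outside $\Gamma(\l)$.
\end{thm}
\begin{proof}
Use the exponential coordinates above, indexed by roots. The order $\beta_1,\ldots,\beta_d$ is convex: a root that is a positive combination of two others lies between them. Also, no positive multiple of $\beta_k$ is a sum of later roots, because $w_k$ makes these roots negative. So $y_\beta^m$ is the lowest monomial of its weight, and it is the lowest term of a section for $m=\langle\l,\beta^\vee\rangle$. It suffices to find roots $\beta$, $\gamma$ with the same $m$ such that $y_\beta^{m-1}y_\gamma$ is not a lowest term. This holds if the corresponding weight of $V_\l$ has multiplicity one and $f^zv_\l\ne0$ for a lower monomial $y^z$ of the same weight.

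In types $C_n$ and $F_4$, take the Levi subgroup of type $C_3$ and the fundamental weight $\l$ that restricts to $\eps_1+\eps_2+\eps_3$. Let $\beta=\eps_i+\eps_j$ be the earliest of the three short roots of this form. One of $2\eps_i$, $2\eps_j$ comes after $\beta$, say $2\eps_i$. Put $\gamma=\eps_i+\eps_k$, where $k$ is the third index. Then $m=2$, and $y_{2\eps_i}y_{\eps_j+\eps_k}$ is lower than $y_\beta y_\gamma$. The vector $f_{2\eps_i}f_{\eps_j+\eps_k}v_\l$ is nonzero, and its weight $-\eps_i$ has multiplicity one in the $14$-dimensional module of the Levi subgroup.

In type $G_2$, let $\l$ be the highest root, and write $\l=\beta+\gamma$ with short positive roots $\beta$, $\gamma$. Then $m=3$, and $y_\beta y_\l$ is lower than $y_\beta^2y_\gamma$. The vector $f_\beta f_\l v_\l=f_\l f_\beta v_\l$ spans the root space of $-\beta$.
\end{proof}

\section{Proof of Theorem \ref{t.orders} for the column order}\label{s.proof}
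Fix $\l$ and choose a basis of $H(\l)$ over $\mathbb Q$ with distinct lowest terms. For almost all primes $p$, it reduces to a basis in characteristic $p$ with the same lowest terms. So from now on we work over an algebraically closed field $\Bbbk$ of characteristic $p>2$. We use that Schubert varieties are normal, and that sections of $L_\l$ with dominant $\l$ extend from them to $X$ \cite[Theorems 3.1.2, 3.2.2]{BK}.

\subsection{Preliminaries}
Let $\A$ be an affine space with coordinates $y_1,y_2,\ldots$ of positive weights; in our case these are the heights of roots. Put $\one=(1,\ldots,1)$. The additive map $\Tr$ sends $\alpha y^{pz+(p-1)\one}$ to $\alpha^{1/p}y^z$ and kills the other monomials. It is the trace map on top degree forms, written in coordinates \cite[Section 1.3]{BK}.

Call a homogeneous polynomial $\sigma$ {\em splitting} if its lowest term for some lexicographic order is $\pm y^{\one}$. Then $\phi(f)=\Tr(\sigma^{p-1}f)$ satisfies $\phi(f^pg)=f\phi(g)$, and $\phi(1)=1$ by homogeneity.

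Let $C\subset\A$ be an irreducible closed cone that is also homogeneous for the weights. Its {\em degree function} is $\delta_C(f)=\deg_\tau f(y+\tau c)$, where $y\in\A$ and $c\in C$ are generic. Put $\dim\delta_C=\dim C$. We use the same terms for the transforms of $\delta_C$ under homogeneous automorphisms of $\A$ with Jacobian $1$.

The valuation $-\delta_C$ is the order along the divisor obtained by blowing up $\mathbb P(C)$, which lies at infinity in the projective closure of $\A$. The standard volume form has a pole of order $\dim C+1$ on this divisor. In local coordinates one sees that $\ord(\Tr\omega)+1\ge(\ord\omega+1)/p$ for any top form $\omega$. Therefore
\begin{equation}\label{e.excess}
p\,\delta(\phi(f))\le\delta(f)+(p-1)(\delta(\sigma)-\dim\delta).
\end{equation}
We call $\delta(\sigma)-\dim\delta$ the {\em excess} of $\delta$ with respect to $\sigma$.

The {\em Rees algebra} of a finite set of degree functions is
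$$R=\bigoplus_{(\beta_\delta)}\{f\in\Bbbk[\A]\mid\delta(f)\le\beta_\delta\text{ for all }\delta\}\prod t_\delta^{\beta_\delta}.$$
For a polynomial $h$, the element $\tilde h=h\prod t_\delta^{\delta(h)}$ generates the ideal of all elements of $R$ divisible by $h$. If all excesses are at most $1$, then by (\ref{e.excess}) the map $\phi$ extends to $R$: it divides the degrees in $t$ by $p$ when possible, and is zero otherwise. It preserves the ideal $(t_\delta)$ if $\delta$ has excess $\le0$, and the ideal $(\tilde h)$ if $h$ divides $\sigma$. Sums and intersections of stable ideals are stable, and stable ideals are radical since $\phi(f^p)=f$.

Suppose that $y_1$ divides $\sigma$, and put $Y=\{y_1=0\}$. The ring $\bar R=R/(\tilde y_1)$ consists of the restrictions to $Y$, so it is a domain. We conclude:
\begin{itemize}
\item[(R)] Any product of distinct elements $t_\delta$ of excess $\le0$ generates a radical ideal in $R$ and in $\bar R$. The product may also include a factor $\tilde y_k$, if $k\ne1$ and $y_k$ divides $\sigma$.
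\end{itemize}

A basis $\{f_z\}$ is {\em adapted} to a function $\delta$ if $\delta(\sum\alpha_zf_z)=\max\{\delta(f_z)\mid\alpha_z\ne0\}$. All our bases consist of homogeneous polynomials.

\begin{lemma}\label{l.basis}
Let $\Sigma$ be a finite set of degree functions of excess $\le0$. Let $M\subset\Bbbk[\A]$ be defined by upper bounds on finitely many degree functions of excess $\le1$.

(a) The space $M$ has a basis adapted to all $\delta\in\Sigma$.

(b) Suppose that $y_1$ divides $\sigma$ and that the functions defining $M$ vanish at $y_1$. For $g\in M|_Y$ put $\bar\delta(g)=\min\{\delta(f)\mid f\in M,\ f|_Y=g\}$. Let $\{g_z\}$ be a basis of $M|_Y$ adapted to all $\bar\delta$ with $\delta\in\Sigma$. Then the $g_z$ have lifts $f_z\in M$ with $\delta(f_z)=\bar\delta(g_z)$ for all $\delta\in\Sigma$, and the products $y_1^bf_z$, $b\ge0$, form a basis of $M$ adapted to $\Sigma$.
\end{lemma}
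\begin{proof}
Take the Rees algebra of all the functions involved, and let $t_1,\ldots,t_m$ correspond to $\Sigma$. In $R$ or $\bar R$, suppose that $t_if\in I=(t_1,\ldots,t_{i-1})$. Then $(t_if)^2\in t_iI$. The ideal $t_iI$ is stable, hence radical, so $f\in I$. Thus $t_1,\ldots,t_m$ is a regular sequence.

Fix the degrees in the other variables $t_\delta$ to be the bounds defining $M$. We get a free graded $\Bbbk[t_1,\ldots,t_m]$-module. Setting all $t_\delta=1$ in a homogeneous basis of this module proves (a). In the case of $\bar R$, it shows that if $g$ has lifts satisfying two systems of bounds on $\Sigma$, then it has a lift satisfying both. This gives the $f_z$.

Now let $f\in M$. Expand $f|_Y$ in the $g_z$. Every $g_z$ that occurs has $\delta(f_z)\le\delta(f)$ for all $\delta\in\Sigma$. Subtract the corresponding combination of the $f_z$, divide by $y_1$, and repeat. This proves (b).
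\end{proof}

An {\em arc} $\gamma$ is a point of $\A$ over a field $K((\tau^{-1}))$ with $K\supset\Bbbk$. We write $\deg_\gamma f=\deg_\tau f(\gamma)$, and $\ord=-\deg_\tau$. A series is {\em bounded} if its degree is at most $0$. Arcs will be supplied by the next lemma.

\begin{lemma}\label{l.arc}
Let $A$ be a $\Bbbk$-algebra without zero divisors, $tA\ne0$ a radical ideal, and $g\in A\setminus tA$. There is a homomorphism $A\to K[[\tau^{-1}]]$ with $\ord t=1$ and $\ord g=0$. Moreover, $\ord h\le1$ for every $h\ne0$ that generates a radical ideal in a localization of $A$ at elements of order $0$.
\end{lemma}
\begin{proof}
Choose a minimal prime $\mathfrak p$ over $tA$ that does not contain $g$. The maximal ideal of $A_{\mathfrak p}$ is generated by $t$, so $A_{\mathfrak p}/\bigcap_kt^kA_{\mathfrak p}$ is a discrete valuation ring. Take its completion. If $h=t^2h'$ generates a radical ideal in $A_{\mathfrak p}$, then this ideal contains $th'$, which is impossible as $t$ is not a unit.
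\end{proof}

Put $\varpi_k=\eps_1+\ldots+\eps_k$. A {\em $k$-antichain} is a set of cells $(i_1,j_1),\ldots,(i_h,j_h)$ with $i_1<\ldots<i_h\le k<j_h<\ldots<j_1$.

\begin{lemma}\label{l.minors}
For every $k$-antichain there is a section in $H(\varpi_k)$ whose lowest term is $\prod_lg_{i_lj_l}$ for all admissible orders. If $j_1=n+1$, the same is true for the monomial $g_{i_1j_1}\prod_lg_{i_lj_l}$.
\end{lemma}
\begin{proof}
Multiply the first $k$ rows of $(g_{ij})$ by the inverse of their left $k\times k$ block. The minors of the new matrix in the columns $j>k$ are Pl\"ucker coordinates up to sign. Its entry in a cell $(i,j)$ with $j>k$ is congruent to $g_{ij}$ modulo the $g_{il}$ with $i<l\le k$, so it has lowest term $g_{ij}$.

Take the minor in the rows and columns of the antichain. Compare its antidiagonal term with any other term, and cancel the common factors. Let $(i,j)$ be the earliest remaining cell of the antichain. The remaining rows $\le i$ outnumber the remaining columns $>j$. So the other term has a factor in a cell $(i',j')\ne(i,j)$ with $i'\le i$ and $j'\le j$. This cell precedes $(i,j)$, hence the other term is higher.

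For the second claim, replace column $n+1$ by column $\bar\imath_1$. Its entry in row $i_1$ is congruent to $g_{i_1,n+1}^2$ modulo the $g_{i_1l}$ with $i_1<l\le n$. The same comparison applies, since the cell $(i',j')$ never lies in the replaced column.
\end{proof}

\subsection{Bivectors}\label{ss.biv}
Let $\A_1$ be the subspace of the open cell where $g_{ij}=0$ for $i<j\le n$. Put $x_i=g_{i,n+1}$. On $\A_1$ the isotropy conditions read
$$g_{i\bar\jmath}=s_{ij}+x_ix_j,\qquad s_{ij}=-s_{ji}.$$
Put $s_{i0}=x_i$, and identify the points of $\A_1$ with the bivectors $S=(s_{ij})\in\Lambda^2\langle e_0,e_1,\ldots,e_n\rangle$. Passing to the coordinates $x_i$, $s_{ij}$ changes neither $\Tr$ nor the valuation for the column order. Write $x=\sum x_ie_i$, $F_j=\langle e_j,\ldots,e_n\rangle$, and $\A_r=\{x\in F_r\}$ for $r\le n+1$.

On $\A_r$ we consider the degrees along the following lines, with generic $S$, $u\in F_j$ and $w\in F_i$:
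$$
\begin{array}{llll}
\dt_{ij}:&S+\tau\,u\wedge(e_0+x+w)&(i\le j,\ r\le j),&\dim\dt_{ij}=2n-i-j+1;\\
\dd_{ij}:&S+\tau\,u\wedge w&(i<j),&\dim\dd_{ij}=2n-i-j.
\end{array}
$$
We also put $\dt_{i,n+1}=\dd_{ii}=0$. If $i\le r$, then $x$ can be absorbed into $w$, so $\dt_{ij}$ is the degree function of a cone. In general, $x$ is removed by the automorphism $S\mapsto S-x_{\ge j}\wedge x_{<j}$, where $x_{\ge j}=\sum_{l\ge j}x_le_l$ and $x_{<j}=x-x_{\ge j}$.

The directions of these lines have rank two. So the coordinates of $S$, and the Pfaffians of its principal submatrices, have degree at most $1$. Along the lines, the matrix $(x\mid s+xx^T)$ changes by
\begin{equation}\label{e.change}
\tau u\otimes(1\mid2x+w+\tau u)-\tau w\otimes(0\mid u)
\end{equation}
and by $\tau u\otimes(0\mid w)-\tau w\otimes(0\mid u)$, respectively. Hence any minor $\Delta$ of this matrix within the first $k$ rows satisfies
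\begin{equation}\label{e.minor}
\dt_{ij}(\Delta),\ \dd_{ij}(\Delta)\le[k\ge i]+[k\ge j],
\end{equation}
where a bracket equals $1$ if its condition holds and $0$ otherwise.

Let $P_k$, for $1\le k<n$, be the minor in the first $k$ rows and the last $k$ columns of $s+xx^T$. Let $Q_k$, for $2\le k\le n$, be the minor in the first $k$ rows, the column $x$ and the last $k-1$ columns. By the proof of Lemma \ref{l.minors}, the lowest term of $\prod_kP_k$ is $\pm\prod_{i<j}g_{i\bar\jmath}$. For $k\ge r$, the polynomials $Q_k$ and $x_kP_{k-1}$ on $\A_r$ have the same lowest term up to sign.

\subsection{The left part of the table}
For $1\le i\le j\le n$, let $Y_{ij}\subset X$ be given by $\xi_l|_{V_{l-1}}=0$ for $l<j$ and $\xi_j|_{V_{i-1}}=0$. These conditions express the vanishing of the coordinates that precede position $(i,j)$. We have $Y_{12}=X$ and $Y_{jj}=Y_{1,j+1}$, and $Z:=Y_{nn}$ meets the open cell in $\A_1$.

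Each $Y_{ij}$ is a translated Schubert variety. Indeed, renumber the basis by a suitable element of the Weyl group. The conditions then say that $V_l$ lies in the span of the first $d_l$ vectors, where $N-j<d_1<\ldots<d_{j-1}\le N$. Among the signed permutations with $w(l)\le d_l$ for $l<j$ there is a largest one in the Bruhat order. It begins with $d_1,\ldots,d_{j-1}$ and continues with the largest unused values. For $Z$ it is $w^*=(n+2,\ldots,N)$, and the corresponding point is $o$.

\begin{lemma}\label{l.left}
Let $i<j$, let $\nu$ be dominant and $a\ge0$. Put $\nu'_l=\min\{\nu_l,\nu_i-a\}$ for $i\le l<j$, and $\nu'_l=\nu_l$ otherwise. The polynomials in $H^0(Y_{ij},L_\nu)$ divisible by $g_{ij}^a$ form the space $g_{ij}^aH^0(Y_{ij},L_{\nu'})$. This space is zero if $\nu_i-a<\nu_j$. Otherwise $\nu'$ is dominant.
\end{lemma}
\begin{proof}
On $Y_{ij}$, the function $\xi_j$ defines a section of $L_{\eps_i}$. It equals $g_{ij}$ on the open cell, and its zero locus $Y_{i+1,j}$ is irreducible. By normality, the space in question is $g_{ij}^aH^0(Y_{ij},L_{\nu-a\eps_i})$.

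For $i<l<j$, the function $\xi_l$ defines a section of $L_{\eps_l}$ equal to $1$ on the open cell. Its zero locus is covered by the lines on which only $V_{l-1}$ varies. Let $f$ be a nonzero section of some $L_\chi$. Let $m/q$ be the minimum of $\ord_Ef/\ord_E\xi_l$ over the components $E$ of this locus. Then $f^q/\xi_l^m$ is regular and does not vanish identically on one of these lines. Its degree there is $q(\chi_{l-1}-\chi_l)+m$, so $m/q\ge\chi_l-\chi_{l-1}$. Thus, if $\chi_l>\chi_{l-1}$, we may lower $\chi_l$ to $\chi_{l-1}$ without changing the space of polynomials. Doing so for $l=i+1,\ldots,j-1$ turns $\nu-a\eps_i$ into $\nu'$.

Finally, $Y_{ij}$ is covered by the lines on which only $V_{j-1}$ varies. So there are no sections if $\nu'_{j-1}<\nu_j$.
\end{proof}

Apply the lemma to the cells of the left part in the column order, restricting each time to the next subvariety. The step at $(i,j)$ makes the $i$-th coordinate of the weight equal to $m_{ij}$. Hence $(a,b,c)\in\Gamma(\l)$ if and only if $m_{j-1,j}\ge\l_j$ for all $j$ and $(b,c)$ is the value of a section in $H^0(Z,L_\mu)$, where $\mu$ is given by (\ref{e.m}).

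\begin{lemma}\label{l.Z}
For dominant $\mu$,
$$H^0(Z,L_\mu)=\{f\in\Bbbk[\A_1]\mid\dt_{ll}(f)\le2\mu_l\text{ for all }l\}.$$
\end{lemma}
\begin{proof}
By (\ref{e.minor}), the bundle $L_{\varpi_k}$ has degree at most $2[k\ge l]$ on the closure of a line defining $\dt_{ll}$. So $L_\mu$ has degree at most $2\mu_l$ there. This gives one inclusion.

The components of $Z\setminus\A_1$ are Schubert divisors of the form $X_{w^*s_\beta}$, with $\beta=\eps_l$ or $\beta=\eps_l+\eps_{l'}$, $l<l'$. The second case does not occur, because $w^*s_{\eps_l+\eps_{l'}}<w^*s_{\eps_l}<w^*$. The line $S=\tau e_l\wedge e_0$ has its point at infinity in the open cell of $X_{w^*s_{\eps_l}}$. Its translates under the Borel subgroup that defines $Z$ therefore reach a general point of $X_{w^*s_{\eps_l}}$. They are lines with directions $u\wedge(e_0+x+w)$ on which $V_{l-1}$ is constant, so $u,w\in F_l$ by (\ref{e.change}). The bundle $L_\mu$ has degree $2\mu_l$ on them. If $f$, viewed as a rational section, has a pole along the divisor $X_{w^*s_{\eps_l}}$, then its degree on a general translate exceeds $2\mu_l$.
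\end{proof}

\subsection{The right part of the table}
We will use the following observation.
\begin{itemize}
\item[(P)] Suppose that all coordinates and all $4\times4$ Pfaffians have degree $\le1$ on an arc $\gamma$. Then $\gamma-\tau c$ is bounded for a decomposable bivector $c$. If $c$ lies in a cone $C$, then $\deg_\gamma\le\delta_C$.
\end{itemize}

\begin{lemma}\label{l.right}
The ring $\Bbbk[\A_{n+1}]$ has a basis $\{f_c\}$, indexed by all nonnegative integer arrays $c=(c_{ij})$, that is adapted to all $\dd_{ij}$ and satisfies $v(f_c)=c$ and $\dd_{ij}(f_c)=D^n_{ij}(c)$.
\end{lemma}
\begin{proof}
We remove the coordinates in the order $s_{1n},\ldots,s_{n-1,n},s_{1,n-1},\ldots$ Start with the splitting polynomial $\sigma=\prod P_k$, for which all $\dd_{ij}$ have excess $\le0$ by (\ref{e.minor}). At each step the first coordinate $y$ divides $\sigma$, and we pass to $Y=\{y=0\}$ and $(\sigma/y)|_Y$.

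Let $C$ be an irreducible cone of excess $\le0$ that consists of all decomposable bivectors in a coordinate subspace. We use the notation of Lemma \ref{l.basis}(b), with $M$ the whole polynomial ring. If $C\subset Y$, then $\bar\delta_C=\delta_C$, and the excess is still $\le0$. Otherwise $\delta_C(y)=1$, and the components $C'$ of $C\cap Y$ have dimension $\dim C-1$, so they have excess $\le0$ on $Y$. We claim that $\bar\delta_C=\max\delta_{C'}$. The inequality $\ge$ is clear. For $g\ne0$, apply (R) and Lemma \ref{l.arc} to $gt^{\bar\delta_C(g)}\in\bar R\setminus t\bar R$. We get an arc $\gamma$ in $Y$ with $\deg_\gamma g=\bar\delta_C(g)$ and $\deg_\gamma f\le\delta_C(f)$ for all $f$. By (P), its leading coefficient lies in some $C'$, and the claim follows.

It remains to list the cones. Write a decomposable bivector on the indices $1,\ldots,l$ as $s_{kk'}=\det(\psi_k,\psi_{k'})$ with $\psi_k\in\Bbbk^2$. Let $\mathcal D^l_{ij}$ be the cone where $\psi_k=0$ for $k<i$ and $\psi_i,\ldots,\psi_{j-1}$ are collinear. Let $\mathcal C^l_{ij}\subset\mathcal D^l_{ij}$ be the cone where $\psi_l$ is also collinear with them. The cone of $\dd_{ij}$ is $\mathcal D^n_{ij}$. The first nonzero coordinates on $\mathcal D^l_{ij}$ and $\mathcal C^l_{ij}$ are $s_{il}$ and $s_{jl}$, and
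$$\mathcal D^l_{ij}\cap\{s_{il}=0\}=\mathcal D^l_{i+1,j}\cup\mathcal C^l_{ij},\qquad
\mathcal C^l_{ij}\cap\{s_{jl}=0\}=\mathcal C^l_{i,j+1}\cup\mathcal D^{l-1}_{ij},$$
where we put $\mathcal D^l_{jj}=\mathcal C^l_{il}=\{0\}$. Lemma \ref{l.basis}(b) now constructs the basis, starting from the last coordinate, and the degrees satisfy (\ref{e.D}).
\end{proof}

\subsection{The middle column}
Fix integers $\beta_1,\ldots,\beta_n\ge0$, and define $T_{ij}$ by (\ref{e.T}) with $\beta_j$ in place of $2\mu_j$. Put
$$M_r=\{f\in\Bbbk[\A_r]\mid\dt_{jj}(f)\le\beta_j\text{ for }r\le j\le n\}.$$
By Lemmas \ref{l.left} and \ref{l.Z}, the case $r=1$ of the following statement proves Theorem \ref{t.orders} for the column order.

\begin{thm}\label{t.gmain}
The space $M_r$ has a basis $\{f_z\}$ with $v(f_z)=z$, indexed by the nonnegative integer vectors $z=(b_r,\ldots,b_n,c)$ such that $T_{jj}(z)\le\beta_j$ for $j\ge r$. It is adapted to $\dt_{ij}$ for $i<r\le j$ and to $\dd_{ij}$ for $i<j<r$. The values of these functions at $f_z$ are $T_{ij}(z)$ and $D^n_{ij}(c)$.
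\end{thm}

We prepare the step from $r+1$ to $r$. Until the end of this section,
$$i\le r<j\le n,\qquad Y=\A_{r+1}=\{x_r=0\}\subset\A_r,$$
and $M\subset\Bbbk[\A_r]$ is given by $\dt_{jj}\le\beta_j$ for all $j>r$. Bars refer to this $M$, as in Lemma \ref{l.basis}(b).

The retraction $\pi(S)=S-x_re_r\wedge(e_0-x)$ of $\A_r$ onto $Y$ takes the lines defining $\dt_{jj}$, $\dt_{ij}$ or any $\dd_{kl}$ to lines of the same family. Lifting by $\pi$, we get
\begin{equation}\label{e.easy}
M|_Y=M_{r+1},\qquad\bar\dt_{ij}=\dt_{ij},\qquad\bar\dd_{kl}=\dd_{kl}.
\end{equation}

To compute $\bar\dt_{ir}$ we use three polynomials on $\A_r$:
$$\sigma=x_r\prod_{k<r}P_k\prod_{k>r}Q_k,\qquad
\sigma'=x_r\,\mathrm{Pf}\prod_{k<n}P_k,\qquad
\sigma_j=\sigma\,\frac{x_jP_{j-1}}{Q_j}.$$
Here $\mathrm{Pf}$ is the Pfaffian of $S$ on the indices $r+1,\ldots,n$, with the index $0$ added if $n-r$ is odd. By Section \ref{ss.biv}, $\sigma$ and $\sigma_j$ are splitting for the column order. The polynomial $\sigma'$ is splitting for the order that lists the $g_{k\bar l}$, $k<l$, by columns and then the $x_k$. Indeed, the lowest terms of the $P_k$ do not change, and $\mathrm{Pf}=\pm x_{r+1}\cdots x_n$ when all these $g_{k\bar l}$ vanish.

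Adding up the bounds (\ref{e.minor}) gives the following upper bounds for the excesses. In the last row, $j$ is the index of $\sigma_j$.
$$
\begin{array}{c|cccc}
&\dt_{ir}&\dt_{ij}&\dt_{jj}&\dd_{kl}\ (k<l<r)\\
\hline
\sigma&0&0&1&0\\
\sigma'&1&0&0&\\
\sigma_j&1&0&0&
\end{array}
$$
After division by $x_r$, the three polynomials restrict to splitting polynomials on $Y$, with the same bounds for $\dt_{ij}$ and $\dt_{jj}$.

Fix $i$. For $g\in\Bbbk[Y]$, put
$$\dk_j(g)=\deg_\tau g\big(S+\tau^2u\wedge(e_0+w)+\tau\,u\wedge w'\big),$$
where $S\in Y$, $u\in F_j$, $w\in F_r$ and $w'\in F_i$ are generic. If $\tau^2$ and $\tau$ are replaced by independent variables, the degree in the first is at most $\dt_{rj}(g)$ and the total degree is at most $\dt_{ij}(g)$. So $\dk_j\le\dt_{ij}+\dt_{rj}$.

\begin{lemma}\label{l.double}
Let $\gamma$ be an arc in $Y$ on which all coordinates and all $4\times4$ Pfaffians have degree $\le2$. Suppose that $\deg_\gamma x_j=2$, and that $\deg_\gamma g_{l\bar\jmath}\le[l\ge i]+[l\ge r]$ for $1\le l<j$. Then $\deg_\gamma\le\dk_j$.
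\end{lemma}
\begin{proof}
For $l<j$, the product $x_lx_j=g_{l\bar\jmath}-s_{lj}$ has degree $\le2$, so $x_l$ is bounded. The vector $q=\sum_{l\ge0}(s_{jl}/x_j)e_l$ is bounded, and $q_0=1$. The nonzero entries of $\gamma-x\wedge q$ are $4\times4$ Pfaffians divided by $x_j$, so they are bounded too. Hence $\gamma=S+\tau^2u\wedge q$ with bounded $S\in Y$ and bounded $u=\tau^{-2}x_{\ge j}\in F_j$.

For $1\le l<r$ we have $s_{lj}=g_{l\bar\jmath}$. So $\deg q_l\le-1$ for these $l$, and $\deg q_l\le-2$ if $l<i$. Thus $q=e_0+w+\tau^{-1}w'$ with bounded $w\in F_r$ and $w'\in F_i$.
\end{proof}

\begin{lemma}\label{l.add}
If a basis of $M_{r+1}$ is adapted to $\dt_{ij}$ and $\dt_{rj}$, then it is adapted to $\dk_j$, and $\dk_j=\dt_{ij}+\dt_{rj}$ on its elements.
\end{lemma}
\begin{proof}
Let $W_m$ be the span of all $f\in\Bbbk[Y]$ with $\dt_{ij}(f)+\dt_{rj}(f)\le m$, and let $A=\bigoplus W_mt^m$. By (\ref{e.excess}), the map $\phi$ given by $\sigma_j/x_r$ extends to $A$ and preserves the ideals $(t)$ and $(t\cdot x_jt^2)$. So these ideals are radical.

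Let $g\in W_m\setminus W_{m-1}$. Lemma \ref{l.arc} gives an arc $\gamma$ with $\deg_\gamma g=m$, $\deg_\gamma\le\dt_{ij}+\dt_{rj}$ and $\deg_\gamma x_j=2$. By (\ref{e.minor}), Lemma \ref{l.double} applies, and $m\le\dk_j(g)$. Therefore $W_m=\{g\mid\dk_j(g)\le m\}$.

Lemma \ref{l.basis}(a), applied to $\sigma'/x_r$, gives a basis of $\Bbbk[Y]$ adapted to $\dt_{ij}$, $\dt_{rj}$ and all $\dt_{ll}$ with $l>r$. Both $W_m$ and $M_{r+1}$ are spanned by subsets of it. Hence $W_m\cap M_{r+1}$ is spanned by elements of $M_{r+1}$ with $\dt_{ij}+\dt_{rj}\le m$. Expanding these elements in the given basis proves the lemma.
\end{proof}

The next lemma is the source of the recursion (\ref{e.T}).

\begin{lemma}\label{l.key}
On $M_{r+1}$ we have $\bar\dt_{ir}=\max\{\dt_{i,r+1},\ \dd_{ir},\ \max_{j>r}(\dk_j-\beta_j)\}$.
\end{lemma}
\begin{proof}
{\em The inequality $\ge$.} Let $f\in M$ and $g=f|_Y$. The cones of $\dt_{i,r+1}$ and $\dd_{ir}$ lie in $Y$ and in the cone of $\dt_{ir}$. This accounts for the first two terms. For the third, take $S,u,w,w'$ as in the definition of $\dk_j$, let $x$ be the $x$-vector of $S$, and consider the rational curve
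$$S(\zeta)=S+\frac{(u+\eta^2(x-w))\wedge(e_0+w+\eta w')}{\eta(\zeta-\eta)}-\frac{u\wedge(e_0+w)}{\eta\zeta}$$
in $\A_r$, which depends on a parameter $\eta\ne0$. Its residue at $\zeta=\eta$ lies in the cone of $\dt_{ir}$. So $f(S(\zeta))$ has a pole of order at most $\dt_{ir}(f)$ there.

Let $x(\zeta)$ be the $x$-vector of the sum of the first two terms. Then $x(0)=w-u/\eta^2$. So the last term differs from $-u\wedge(e_0+x(\zeta))/(\eta\zeta)$ by a bivector that is regular at $\zeta=0$ and has zero $x$-vector. Hence the pole of $f(S(\zeta))$ at $\zeta=0$ has order at most $\dt_{jj}(f)\le\beta_j$.

Now rewrite the curve as
$$S(\zeta)=S+\frac{u\wedge(e_0+w)}{\zeta(\zeta-\eta)}+\frac{u\wedge w'+\eta\,(x-w)\wedge(e_0+w+\eta w')}{\zeta-\eta}.$$
It follows that $\zeta^{\beta_j}(\zeta-\eta)^{\dt_{ir}(f)}f(S(\zeta))$ is a polynomial in $\zeta$ and $\eta$. Setting $\eta=0$ and $\tau=1/\zeta$, we get $\dk_j(g)\le\dt_{ir}(f)+\beta_j$.

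{\em The inequality $\le$.} Let $R$ be the Rees algebra of $\dt_{ir}$ and the $\dt_{jj}$, $j>r$, with variables $t$ and $t_j$, and let $\bar R=R/(\tilde x_r)$. By (R) for $\sigma$ and for $\sigma'$, the ideals $(t)$ and $(\prod t_j)$ of $\bar R$ are radical. For $g\ne0$ in $M_{r+1}$, apply Lemma \ref{l.arc} to $g\,t^{\bar\dt_{ir}(g)}\prod t_j^{\beta_j}$. The orders $n_j=\ord t_j$ satisfy $\sum n_j\le1$. Inverting $t$ and the $t_j$, we obtain an arc $\gamma$ in $Y$ with
$$\deg_\gamma g=\bar\dt_{ir}(g)+\sum n_j\beta_j,\qquad
\deg_\gamma f\le\dt_{ir}(f)+\sum n_j\dt_{jj}(f)\quad(f\in\Bbbk[\A_r]).$$

Suppose that all $n_j$ vanish. Then (P) applies. The decomposable bivector $c$ has zero rows $1,\ldots,i-1$ and a zero block on the indices $0,\ldots,r-1$. So $c=u\wedge(\alpha e_0+w)$ with $u\in F_r$ and $w\in F_i$. As $c\in Y$, we have $\alpha u_r=0$. Thus $c$ lies in the cone of $\dt_{i,r+1}$ or in that of $\dd_{ir}$. (For $i=r$ and $\alpha=0$ we can choose $u\in F_{r+1}$, so $c$ lies in the former.) Hence $\bar\dt_{ir}(g)\le\max\{\dt_{i,r+1}(g),\dd_{ir}(g)\}$.

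Suppose that $n_j=1$. The other $t_l$ have order $0$, and inverting them removes the functions $\dt_{ll}$ from the Rees algebra. By (R) for $\sigma_j$, the element $t_j\cdot x_jtt_j$ generates a radical ideal in this localization of $\bar R$. So its order is at most $1$, that is, $\deg_\gamma x_j\ge2$. The remaining hypotheses of Lemma \ref{l.double} follow from $\deg_\gamma\le\dt_{ir}+\dt_{jj}$ and (\ref{e.minor}). Hence $\bar\dt_{ir}(g)+\beta_j\le\dk_j(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.gmain}]
The case $r=n+1$ is Lemma \ref{l.right}. Let $\{g_z\}$ be the basis already constructed for $M_{r+1}$. Let $\Sigma$ consist of the $\dt_{il}$ with $i\le r\le l$ and the $\dd_{kl}$ with $k<l<r$. By (\ref{e.easy}) and Lemmas \ref{l.add} and \ref{l.key}, the basis is adapted to $\bar\delta$ for all $\delta\in\Sigma$, and $\bar\dt_{ir}(g_z)$ is the maximum that appears in (\ref{e.T}).

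Lemma \ref{l.basis}(b), applied to $\sigma$, gives a basis $\{x_r^{b_r}f_z\}$ of $M$ adapted to $\Sigma$. We have $\dt_{ir}(x_r)=1$, while the other functions in $\Sigma$ vanish at $x_r$. So the degrees of the basis elements are as stated. Finally, $M_r=\{f\in M\mid\dt_{rr}(f)\le\beta_r\}$ is spanned by the basis elements with $T_{rr}\le\beta_r$.
\end{proof}

\section{Comparison of admissible orders}\label{s.comp}
We show that $\Gamma(\l)$ does not depend on the admissible order. This will complete the proof of Theorems \ref{t.orders} and \ref{t.main}.

Let $\mathcal S$ be the set of pairs (weight, exponent of the lowest term) of the sections in Lemma \ref{l.minors}, together with $(\varpi_n/2,0)$. It contains the pairs coming from the empty antichains and from single cells. So it generates the group $\Lambda\oplus\Z^d$, where $\Lambda$ is the weight lattice.

For $3\le m\le N$, the cells with $i+j=m$ form a $k(m)$-antichain $A_m$, where $k(m)=\lfloor(m-1)/2\rfloor$. We have $\sum_m\varpi_{k(m)}=2\rho$, the sum of the positive roots. So the product of the corresponding sections is a section $\Theta\in H(2\rho)$ with lowest term $y^{\one}$.

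\begin{lemma}\label{l.interior}
The point $(2\rho,\one)$ lies in the interior of the cone spanned by $\mathcal S$.
\end{lemma}
\begin{proof}
Let $h(\l)-\sum\gamma_{ij}z_{ij}$ be a linear function that is nonnegative on $\mathcal S$ and vanishes at $(2\rho,\one)$. We must show that it is zero. Write $\gamma(A)$ for the sum of the $\gamma_{ij}$ over a set of cells $A$. Then $\gamma(A_m)=h(\varpi_{k(m)})$ for all $m$. Removing one cell from $A_m$ shows that $\gamma_{ij}\ge0$.

We prove by induction on $r$ that $\gamma_{rj}=0$ for $j>n$. Put $m=r+n+1$. The cells of $A_m$ above row $r$ contribute nothing to $\gamma(A_m)$. Delete them and apply the second claim of Lemma \ref{l.minors}; this gives $\gamma_{r,n+1}=0$. For $j>n+1$, replace the cells of $A_m$ in the rows $\le r$ by the single cell $(r,j)$. The result is a $k(m)$-antichain, so $\gamma_{rj}=0$.

It follows that $h(\varpi_n)=\gamma(A_N)=0$. For $k<n$, the set $A_{2k+2}$ is also a $(k+1)$-antichain, so $0\le h(\varpi_k)\le h(\varpi_{k+1})$. Hence $h=0$, and then $\gamma=0$.
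\end{proof}

\begin{thm}
If $v$ and $v'$ are the valuations of two admissible orders, then $v(H(\l)\setminus0)=v'(H(\l)\setminus0)$.
\end{thm}
\begin{proof}
Let $f\in H(\l)$ and $v(f)=z$. By Lemma \ref{l.interior}, a multiple of $(2\rho,\one)$ is a combination of all elements of $\mathcal S$ with positive integer coefficients. So $(\l,z)+m(2\rho,\one)$ lies in the semigroup generated by $\mathcal S$ for some $m\ge0$. Hence there is a section $F\in H(\l+2m\rho)$ with $v(F)=v'(F)=z+m\one$. It suffices to show that, if $m>0$, such a section also exists for $m-1$.

Let $q=p^e$. Since $L_{2\rho}$ is the anticanonical bundle, $\Tr^e$ maps $H(q\nu+2(q-1)\rho)$ to $H(\nu)$ \cite[Section 1.3]{BK}. So
$$F'=\Tr^e(F^{q-1}\Theta^{m-1}f)\in H(\l+2(m-1)\rho).$$
Put $z'=z+(m-1)\one$. The argument of $\Tr^e$ has $v$-value $qz'+(q-1)\one$, so $v(F')=z'$.

Choose an integer linear form $\ell$ that induces the order of $v'$ on the finitely many exponents occurring in $F$ and in $H(\l+2(m-1)\rho)$. Every exponent $z''$ of $F'$ satisfies
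$$q\,\ell(z'')+(q-1)\ell(\one)\ge(q-1)\ell(z'+\one)+\mathrm{const},$$
where the constant does not depend on $q$. For large $q$ this forces $\ell(z'')\ge\ell(z')$. As $z'$ occurs in $F'$, we get $v'(F')=z'$.

Thus $z$ is a value of $v'$ on $H(\l)$, and the theorem follows by symmetry.
\end{proof}

\end{document}
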